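\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Size}[1]{\lvert #1 \rvert}
\newcommand{\Span}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hopf-Galois structures and fixed points]
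  {Hopf-Galois structures and skew braces\\
   of order $p^{2}q$ with cyclic Sylow subgroups:\\
   a proof by fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{12F10 16T05 20B35 20D45}

\keywords{Hopf-Galois structures, skew braces, holomorph, regular
  subgroups, affine maps}

\begin{abstract}
  Fix an odd prime $p$ and a prime $q \ne p$.

  Campedel, Caranti and Del Corso counted the Hopf-Galois structures
  and the skew braces attached to two groups of order $p^{2}q$ with
  cyclic Sylow subgroups. They also showed that two groups of this
  order with non-isomorphic Sylow $p$-subgroups give rise to none.

  We give a short proof of these results, including the numbers of
  isomorphism classes of skew braces and the case $q = 2$.

  The holomorph of each non-abelian group to be considered acts on two
  affine lines, and a regular subgroup fixes a point on exactly one of
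  them. The stabiliser of a point lies in a copy of the holomorph of the
  cyclic group, so a single list of regular subgroups serves for all
  the groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem, and its translation into group theory}

A finite Galois extension $L/K$ with group $\Gamma$ may carry
Hopf-Galois structures other than the one afforded by $K[\Gamma]$.
Greither and Pareigis~\cite{GP} attach to each of them a group $G$ of
order $\Size{\Gamma}$, called its \emph{type}. Write $e(\Gamma, G)$ for
the number of structures of type $G$.

This number can be computed in the holomorph $\Hol(G)$, the group of
the permutations $x \mapsto g\,\theta(x)$ of $G$ with $g \in G$ and
$\theta \in \Aut(G)$. The holomorph also governs the (right) \emph{skew
braces} $(G, \cdot, \circ)$, that is, the group operations $\circ$ on
the group $(G, \cdot)$ that satisfy
$(gh) \circ k = (g \circ k)\, k^{-1} (h \circ k)$. Let $e'(\Gamma, G)$
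be the number of regular subgroups of $\Hol(G)$ isomorphic to $\Gamma$.
The following standard dictionary is all that we assume about
Hopf-Galois structures and skew braces.

\begin{theorem}[{\cite[\S 1]{Byo96}, \cite[\S 4]{GV}}]
  \label{thm:dictionary}
  Let $\Gamma$ and $G$ be finite groups of the same order.
  \begin{enumerate}
  \item We have
    $e(\Gamma, G) = e'(\Gamma, G)\, \Size{\Aut(\Gamma)} / \Size{\Aut(G)}$.
  \item The skew braces $(G, \cdot, \circ)$ with
    $(G, \circ) \cong \Gamma$ are in bijection with the regular
    subgroups of $\Hol(G)$ isomorphic to $\Gamma$. Two of them are
    isomorphic if and only if the corresponding subgroups are conjugate
    in $\Hol(G)$.
  \end{enumerate}
\end{theorem}

In~\cite{GV} the second statement is given for left skew braces and for
conjugacy under $\Aut(G)$. This makes no difference, because reversing
$\circ$ exchanges left and right, and $\Hol(G) = N \Aut(G)$ for every
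regular subgroup $N$.

\subsection{The methods}

Throughout, $p$ is an odd prime and $q \ne p$ is a prime. Our aim is a
short proof of the enumeration that Campedel, Caranti and Del
Corso~\cite{CCD} carried out for the groups of order $p^{2}q$ with
cyclic Sylow subgroups.

Such a group is a semidirect product $G = B \rtimes A$ of its Sylow
subgroups. When $G$ is cyclic, $\Hol(G)$ is the direct product of the
affine groups of $B$ and $A$, and its regular subgroups are easily
listed. When $G$ is not cyclic, $\Hol(G)$ has two affine actions on
$B$, which are exchanged by the inversion map of $G$. We show that a
regular subgroup has a fixed point in exactly one of them
(Theorem~\ref{thm:fixed}). So, up to conjugation and inversion, it lies
in the stabiliser of $0$ in the second action. That stabiliser is
contained in the holomorph of the cyclic group $B \times A$. Hence the
subgroup is already on our list, and counting its fixed points gives
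the length of its conjugacy class.

\subsection{Hopf-Galois structures and skew braces of order $p^{2}q$}

We number the groups as in~\cite{CCD}. Type~1 is the cyclic group.
Types~2 and~3 are the groups $\cC_{q} \rtimes \cC_{p^{2}}$ with centre
of order $p$ and $1$, which exist when $p \mid q-1$ and
$p^{2} \mid q-1$ respectively. Type~4 is the non-abelian group
$\cC_{p^{2}} \rtimes \cC_{q}$, which exists when $q \mid p-1$.

The results to be proved are~\cite[Theorems 1.3 and 1.4]{CCD}. In each
pair of tables, the first is for $q \nmid p-1$ and the second for
$q \mid p-1$. Rows and columns of types that do not exist are to be
deleted.

\begin{theorem}
  \label{thm:HG}
  Let $\Gamma$ and $G$ be groups of order $p^{2}q$. If their Sylow
  $p$-subgroups are not isomorphic, then $e(\Gamma, G) = 0$. If both
  have cyclic Sylow $p$-subgroups, then $e(\Gamma, G)$ is as follows.
  {\small
  \[
    \begin{array}{c|ccc}
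      \Gamma \backslash G & 1 & 2 & 3 \\ \hline
      1 & p  & 2p(p-1)     & 2p(p-1) \\
      2 & pq & 2p(pq-2q+1) & 2pq(p-1) \\
      3 & pq & 2pq(p-1)    & 2(p^{2}q-pq-q+1)
    \end{array}
    \qquad
    \begin{array}{c|cc}
      \Gamma \backslash G & 1 & 4 \\ \hline
      1 & p     & 2p(q-1) \\
      4 & p^{2} & 2(p^{2}q-2p^{2}+1)
    \end{array}
  \]}
\end{theorem}

\begin{theorem}
  \label{thm:braces}
  Let $\Gamma$ and $G$ be groups of order $p^{2}q$. If their Sylow
  $p$-subgroups are not isomorphic, then $e'(\Gamma, G) = 0$.

  Suppose that both have cyclic Sylow $p$-subgroups. Then
  $e'(\Gamma, G)$, which is also the number of skew braces
  $(G, \cdot, \circ)$ with $(G, \circ) \cong \Gamma$, is as follows.
  {\footnotesize
  \[
    \begin{array}{c|ccc}
      \Gamma \backslash G & 1 & 2 & 3 \\ \hline
      1 & p          & 2pq          & 2q \\
      2 & p(p-1)     & 2p(pq-2q+1)  & 2q(p-1) \\
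      3 & p^{2}(p-1) & 2p^{2}q(p-1) & 2(p^{2}q-pq-q+1)
    \end{array}
    \quad
    \begin{array}{c|cc}
      \Gamma \backslash G & 1 & 4 \\ \hline
      1 & p   & 2p^{3} \\
      4 & q-1 & 2(p^{2}q-2p^{2}+1)
    \end{array}
  \]}%
  The number of conjugacy classes of these regular subgroups in
  $\Hol(G)$, or of isomorphism classes of these skew braces, is as
  follows.
  {\small
  \[
    \begin{array}{c|ccc}
      \Gamma \backslash G & 1 & 2 & 3 \\ \hline
      1 & 2 & 2p      & 2 \\
      2 & p & 2p(p-1) & 2(p-1) \\
      3 & p & 2p(p-1) & 2p(p-1)
    \end{array}
    \qquad
    \begin{array}{c|cc}
      \Gamma \backslash G & 1 & 4 \\ \hline
      1 & 2 & 4 \\
      4 & 1 & 2(q-1)
    \end{array}
  \]}
\end{theorem}

The proof also yields the length of every class; see
Propositions~\ref{prop:cyclic} and~\ref{prop:nonabelian} and
Table~\ref{table:orbits}.

\subsection{Other classifications and methods}

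The proof in~\cite{CCD} develops a calculus of gamma functions, and
applies it to one type at a time, with subcases according to the kernel
of the function. Acri and Bonatto~\cite{AB1, AB2} find the isomorphism
classes by sorting the regular subgroups according to their image in
$\Aut(G)$. Arvind and Panja~\cite{AP} treat odd order $p^{k}q$, by
solving the congruences that define a regular embedding for each kind
of pair $(\Gamma, G)$. Here the three non-abelian types are handled by
one argument, and no regular subgroups are enumerated beyond those of
the cyclic case.

Theorem~\ref{thm:fixed} has several forerunners. A twofold alternative
for a normal subgroup of prime order is due to Kohl~\cite{Ko13}. It
reappears in~\cite[\S 2.8]{CCD}, in the description by Crespo,
Gil-Mu\~noz, Rio and Vela~\cite{CGRV} of skew braces as twofold
semidirect products and their companions, and in Truman's short
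treatment of order $pq$~\cite{Tru}. Crespo~\cite{Cre} extends the method
of~\cite{CGRV} to abelian normal Hall subgroups, and applies it to
order $p^{2}q^{2}$. She puts a complement in standard form by two
coboundary arguments, which correspond to the averaging in
Lemma~\ref{lemma:fixed}, and then determines a further cocycle on the
normal subgroup. In degree $pq$, Darlington~\cite{Dar2} observes, as a
consequence of his classification~\cite{Dar1}, that the regular
subgroups for the non-abelian group (among other transitive subgroups)
are isomorphic as permutation groups to subgroups of $\Hol(\cC_{pq})$.
What we add is a direct proof of such a reduction, through a point
fixed by the whole regular subgroup, in a form that also controls
conjugacy.

Halving the count by inversion is an idea taken from~\cite{CCD}; it
amounts to passing to the opposite skew brace of Koch and
Truman~\cite{KT}. The two affine actions are a variant of the pairs of
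homomorphisms of Byott and Childs~\cite{BC}, and of the matrix
description of the holomorph in degree $pq$ used in~\cite{Dar1}.
Lemma~\ref{lemma:cyclic} is well known (see~\cite{Byo96, Ko98}), and
Lemma~\ref{lemma:sylow} is a form of Truman's Sylow theorem for skew
braces~\cite[Theorem 2.1]{Tru}. Both are proved below.

\section{Affine maps and Sylow subgroups}

Maps are composed from right to left. In this section $d$ is $p^{2}$ or
$q$, and $\ell$ is the prime that divides $d$.

\subsection{The regular subgroups of the affine group}

The group $\Aff(\Z/d) = \Hol(\Z/d)$ consists of the maps
$x \mapsto ax + b$, where the \emph{slope} $a$ is a unit. We write
$\mu_{a}$ for $x \mapsto ax$. Let $U_{d}$ be the group of units
congruent to $1$ modulo $\ell$. It is the Sylow $\ell$-subgroup of
$(\Z/d)^{\times}$, and has order $p$ if $d = p^{2}$ and order $1$ if
$d = q$. For $v \in U_{d}$ put $f_{v}(x) = vx + 1$. Then
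\begin{equation}
  \label{eq:powers}
  f_{v}^{k}(x) = v^{k} x + [k]_{v},
  \qquad\text{where}\quad
  [k]_{v} = 1 + v + \dots + v^{k-1} \equiv k \pmod{\ell}.
\end{equation}

\begin{lemma}
  \label{lemma:cyclic}
  The regular subgroups of $\Aff(\Z/d)$ are the groups $\Span{f_{v}}$
  with $v \in U_{d}$, and these are distinct. For each $v \in U_{d}$
  the map $k \mapsto [k]_{v}$ permutes $(\Z/d)^{\times}$, and if
  $c = [k]_{v}$ is a unit, then
  \begin{equation}
    \label{eq:conj}
    \mu_{c}^{-1} f_{v}^{k} \mu_{c} = f_{v^{k}}.
  \end{equation}
\end{lemma}

\begin{proof}
  Each $f_{v}$ is a $d$-cycle. This is clear for $d = q$. For
  $d = p^{2}$ we have $v^{p} = 1$ and
  $[p]_{v} = p + \binom{p}{2}(v-1) = p$, because $p$ is odd. So
  $f_{v}^{p}$ is the translation by $p$, and $f_{v}$ has order $p^{2}$.

  A regular subgroup has exactly one element taking $0$ to $1$. Its
  order is a power of $\ell$, so it is some $f_{v}$, and it generates
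  the subgroup. The remaining claims follow from~\eqref{eq:powers},
  since $k \mapsto f_{v}^{k}(0) = [k]_{v}$ permutes $\Z/d$.
\end{proof}

\subsection{Isomorphism of Sylow subgroups}

\begin{lemma}
  \label{lemma:sylow}
  Let $G$ be a finite group, and $N$ a regular subgroup of $\Hol(G)$.
  A Sylow $\ell$-subgroup $P$ of $N$ is isomorphic to a regular
  subgroup of $\Hol(Q)$, where $Q$ is a Sylow $\ell$-subgroup of $G$.
\end{lemma}

\begin{proof}
  The group $\Hol(G)$ permutes the cosets $gQ$, where $g$ ranges over
  $G$ and $Q$ over its Sylow $\ell$-subgroups. The number of these
  cosets is $[G:Q]$ times the number of Sylow $\ell$-subgroups, so it
  is prime to $\ell$. Hence $P$ stabilises some $gQ$. After conjugating
  by a left translation, we may assume that $P$ stabilises $Q$.

  If $x \mapsto h\,\theta(x)$ stabilises $Q$, then $h \in Q$ and
  $\theta(Q) = Q$. So restriction maps $P$ into $\Hol(Q)$. As $P$ acts
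  freely and $\Size{P} = \Size{Q}$, this map is injective and its image
  is regular.
\end{proof}

\begin{theorem}
  \label{thm:sylow}
  Let $G$ be any group of order $p^{2}q$, and $N$ a regular subgroup of
  $\Hol(G)$. The Sylow $p$-subgroups of $N$ are isomorphic to those of
  $G$.
\end{theorem}

\begin{proof}
  Take $P$ and $Q$ as in Lemma~\ref{lemma:sylow}, with $\ell = p$. If
  $Q$ is cyclic, so is $P$, by Lemma~\ref{lemma:cyclic}. Otherwise
  $\Hol(Q)$ is the affine group of a plane over $\Z/p$, and embeds in
  $\GL_{3}(\Z/p)$. A $p$-element $g$ of this group satisfies
  $(g-1)^{3} = 0$, hence $g^{p} - 1 = (g-1)^{p} = 0$. Thus $P$ is
  elementary abelian too.
\end{proof}

\subsection{Fixed points}

\begin{lemma}
  \label{lemma:fixed}
  Let $\alpha, \beta \in \Aff(\Z/d)$ satisfy
  $\alpha \beta \alpha^{-1} = \beta^{j}$, with $j > 0$. Suppose that the
  order of $\alpha$ is prime to $\ell$, and that the order of $\beta$
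  is a power of $\ell$. If the slope $a$ of $\alpha$ is not congruent
  to $j$ modulo $\ell$, then $\alpha$ and $\beta$ have a common fixed
  point.
\end{lemma}

\begin{proof}
  An orbit of $\Span{\alpha}$ has length prime to $\ell$, so we can
  form its average, which is fixed by $\alpha$. Take this point as the
  origin, so that $\alpha = \mu_{a}$. The slope $v$ of $\beta$ lies in
  $U_{d}$. Evaluating $\alpha\beta = \beta^{j}\alpha$ at $0$ gives
  \[
    a\, \beta(0) = [j]_{v}\, \beta(0).
  \]
  Now $a - [j]_{v} \equiv a - j \pmod{\ell}$ is a unit, and therefore
  $\beta(0) = 0$.
\end{proof}

\section{The groups of order $p^{2}q$ and their holomorphs}

\subsection{The groups}

Let $r$ be the larger of $p$ and $q$. Write $\{m, n\} = \{p^{2}, q\}$,
where $m$ is the power of $r$, and put
\[
  B = \Z/m, \qquad A = \Z/n, \qquad
  T = \{ t \in B^{\times} : t^{n} = 1 \}.
\]
Note that $r$ does not divide $\Size{\Aff(A)} = n\varphi(n)$. Note also
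that $T \cap U_{m} = 1$, so that \emph{distinct elements of $T$ are
incongruent modulo $r$}. In particular $T$ is cyclic.

For $t \in T$, let $G_{t}$ be the set $B \times A$ with the product
\[
  (x, y)(x', y') = (x + t^{y} x',\ y + y').
\]
By a classical theorem of Burnside, a cyclic Sylow subgroup for the
smallest prime divisor of the order of a finite group has a normal
complement. So every group of order $p^{2}q$ with cyclic Sylow subgroups
is isomorphic to some $G_{t}$. The order of $t$ is the index of the
centraliser of the Sylow $r$-subgroup, and $(x, y) \mapsto (x, ky)$ is
an isomorphism $G_{t^{k}} \to G_{t}$ for $k \in A^{\times}$. Hence
$G_{t} \cong G_{\tau}$ if and only if $\ord(t) = \ord(\tau)$, and we
get the four types of Table~\ref{table:groups}. Set
\begin{align*}
  V_{t} &= \{ c \in A^{\times} : t^{c} = t \}
         = \{ c \in A^{\times} : c \equiv 1 \bmod \ord(t) \}, \\
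  H_{t} &= \Aff(B) \times \{ y \mapsto cy + w : c \in V_{t},\ w \in A \}.
\end{align*}
The group $H_{t}$ acts coordinatewise on $B \times A$. Since $m$ and
$n$ are coprime,
\[
  H_{t} \le H_{1} = \Aff(B) \times \Aff(A) = \Hol(G_{1}).
\]

\begin{table}[ht]
  \caption{The groups $G_{t}$}
  \label{table:groups}
  \centering
  $\begin{array}{c|c|c|c|c|c}
    \text{Type} & \text{Condition} & m & \ord(t) & V_{t}
      & \Size{\Aut(G_{t})} \\ \hline\hline
    1 &                & p^{2} \text{ or } q & 1 & A^{\times} & p(p-1)(q-1) \\
    2 & p \mid q-1     & q     & p     & U_{p^{2}} & pq(q-1) \\
    3 & p^{2} \mid q-1 & q     & p^{2} & 1         & q(q-1) \\
    4 & q \mid p-1     & p^{2} & q     & 1         & p^{3}(p-1)
  \end{array}$
\end{table}

\subsection{The holomorphs of the non-abelian groups}

In the rest of this section $t \ne 1$. The next lemma also accounts for
the last column of Table~\ref{table:groups}.

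\begin{lemma}
  \label{lemma:hol}
  We have $\Size{\Aut(G_{t})} = m \varphi(m) \Size{V_{t}}$. The
  elements of $\Hol(G_{t})$ are the maps
  \begin{equation}
    \label{eq:hol}
    h(x, y) = (ax + b - z t^{y+w},\ cy + w),
  \end{equation}
  with uniquely determined parameters
  $(a, b, z, c, w) \in B^{\times} \times B \times B \times V_{t} \times A$.
\end{lemma}

\begin{proof}
  An automorphism preserves the Sylow $r$-subgroup, so it sends the
  generators $(1, 0)$ and $(0, 1)$ to elements $(a, 0)$ and $(b', c)$,
  with $a$ and $c$ units. The relation $(0,1)(1,0)(0,1)^{-1} = (t,0)$
  forces $c \in V_{t}$. Conversely, take any $a \in B^{\times}$,
  $b' \in B$ and $c \in V_{t}$. As $1 - t$ is a unit, we may write
  $b' = b(1-t)$, and then
  \[
    (x, y) \mapsto (b, 0)\,(ax, cy)\,(b, 0)^{-1}
  \]
  is an automorphism with the prescribed values. This proves the first
  claim.

  The holomorph consists of the automorphisms followed by right
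  translations, that is, of the maps $(x, y) \mapsto (b, 0)(ax, cy)\,g$
  with $g \in G_{t}$. Writing $g = (0, w)(-z, 0)$
  gives~\eqref{eq:hol}. The parameters are unique because the number of
  quintuples is $mn \Size{\Aut(G_{t})} = \Size{\Hol(G_{t})}$.
\end{proof}

\subsection{Duality}

To the map $h$ of~\eqref{eq:hol} we attach two elements of $\Aff(B)$,
\begin{equation}
  \label{eq:pm}
  h^{+}(x) = ax + b, \qquad h^{-}(x) = a t^{-w} x + z.
\end{equation}
Let $\inv \colon (x, y) \mapsto (-t^{-y}x, -y)$ be the inversion map of
$G_{t}$. Substituting in~\eqref{eq:hol}, and using $t^{c} = t$, we find
that
\begin{align}
  h_{1} h_{2} &\text{ has parameters }
    (a_{1}a_{2},\ h_{1}^{+}(b_{2}),\ h_{1}^{-}(z_{2}),\ c_{1}c_{2},\
     c_{1}w_{2} + w_{1}), \label{eq:product} \\
  \inv h \inv &\text{ has parameters }
    (a t^{-w},\ z,\ b,\ c,\ -w). \label{eq:inv}
\end{align}
By~\eqref{eq:product}, both $h \mapsto h^{+}$ and $h \mapsto h^{-}$ are
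homomorphisms. They define two transitive actions of $\Hol(G_{t})$ on
$B$. By~\eqref{eq:inv}, $\inv$ normalises $\Hol(G_{t})$ and exchanges
the two actions. Putting $z = 0$ in~\eqref{eq:hol}, we see that
\begin{equation}
  \label{eq:stabiliser}
  H_{t} = \{ h \in \Hol(G_{t}) : h^{-}(0) = 0 \}.
\end{equation}

\begin{theorem}
  \label{thm:fixed}
  Let $t \ne 1$, and let $N$ be a regular subgroup of $\Hol(G_{t})$.
  Exactly one of the groups $N^{+}$ and $N^{-}$ has a fixed point in
  $B$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:sylow}, $N$ has cyclic Sylow subgroups. So it is
  generated by elements $\beta$ and $\alpha$ of orders $m$ and $n$,
  with $\alpha\beta\alpha^{-1} = \beta^{j}$ for some $j > 0$. Since
  $r \nmid \Size{\Aff(A)}$, the element $\beta$ does not change the
  coordinate $y$.

  Let $(a, b, z, c, w)$ be the parameters of $\alpha$. If $t^{w} = 1$,
  then $N$ preserves the non-constant function $(x, y) \mapsto t^{y}$,
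  which contradicts transitivity. So $t^{w} \ne 1$, and the slopes $a$
  and $a t^{-w}$ of $\alpha^{+}$ and $\alpha^{-}$ are incongruent modulo
  $r$. At least one of them is not congruent to $j$, and
  Lemma~\ref{lemma:fixed} gives a fixed point of $N^{+}$ or of $N^{-}$.

  If $N^{-}$ has a fixed point, then by~\eqref{eq:stabiliser} we may
  assume, after conjugation, that $N \le H_{t}$. Then $N^{+}$ is the
  action of $N$ on the coordinate $x$. This is transitive, and so has
  no fixed point.
\end{proof}

\section{Proof of Theorems~\ref{thm:HG} and~\ref{thm:braces}}

\subsection{$G$ of type 1, and the subgroups $H_{t}$}

Let $N$ be a regular subgroup of $\Aff(B) \times \Aff(A)$. Its image in
$\Aff(A)$ is transitive and of order prime to $r$, so it has order $n$
and is regular. The kernel has order $m$, and is thus a regular
subgroup of $\Aff(B)$. By Lemma~\ref{lemma:cyclic}, the elements of $N$
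that take $(0,0)$ to $(1,0)$ and to $(0,1)$ have the form
\begin{equation}
  \label{eq:generators}
  \beta(x, y) = (ux + 1,\ y), \qquad \alpha(x, y) = (\tau x,\ vy + 1),
\end{equation}
with $u \in U_{m}$ and $v \in U_{n}$. Moreover $\beta$ generates the
kernel, and $N = \Span{\beta, \alpha}$. As $\alpha^{n}$ fixes $(0,0)$,
it is the identity, so that $\tau \in T$.

Now start from any $(u, v, \tau) \in U_{m} \times U_{n} \times T$, and
let $N(u, v, \tau)$ be the group generated by the
maps~\eqref{eq:generators}. Write $\tau = [j]_{u}$. By
Lemma~\ref{lemma:cyclic}, $\alpha$ normalises $\Span{\beta}$ only if
$u^{j} = u$. For $u \ne 1$ this gives $\tau \equiv j \equiv 1 \pmod{r}$,
that is, $\tau = 1$. Conversely, if $u = 1$ or $\tau = 1$, then
$\alpha\beta\alpha^{-1} = \beta^{\tau}$. In that case $N(u, v, \tau)$ is
isomorphic to $G_{\tau}$, and it is transitive, hence regular.

It follows that, for every $t \in T$, the regular subgroups of $H_{t}$
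are parametrised by
\[
  X_{t} = \{ (u, v, \tau) \in U_{m} \times (U_{n} \cap V_{t}) \times T :
  u = 1 \text{ or } \tau = 1 \}.
\]

Let $N = N(u, v, \tau)$ be one of them. Since $N$ is transitive, its
conjugates in $H_{t}$ are the groups $\kappa^{-1} N \kappa$ with
$\kappa \in H_{t}$ fixing $(0,0)$, that is, with
$\kappa = (\mu_{a}, \mu_{c})$ and $(a, c) \in B^{\times} \times V_{t}$.
Write $a = [i]_{u}$ and $c = [k]_{v}$. From $v \in V_{t}$ we get
$c \equiv k \pmod{\ord(t)}$, so $(i, k)$ also ranges over
$B^{\times} \times V_{t}$. By~\eqref{eq:conj},
\[
  \kappa^{-1} \beta^{i} \kappa = (f_{u^{i}}, \mathrm{id}), \qquad
  \kappa^{-1} \alpha^{k} \kappa = (\mu_{\tau^{k}}, f_{v^{k}}),
\]
and therefore $\kappa^{-1} N \kappa = N(u^{i}, v^{k}, \tau^{k})$.

We have proved the following. For $t = 1$ it settles the cyclic group,
as $H_{1} = \Hol(G_{1})$.

\begin{proposition}
  \label{prop:cyclic}
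  Let $t \in T$. The map $(u, v, \tau) \mapsto N(u, v, \tau)$ is a
  bijection from $X_{t}$ to the set of regular subgroups of $H_{t}$,
  and $N(u, v, \tau) \cong G_{\tau}$. The conjugacy classes in $H_{t}$
  correspond to the orbits of $B^{\times} \times V_{t}$ on $X_{t}$,
  where $(i, k)$ acts by
  \[
    (u, v, \tau) \mapsto (u^{i}, v^{k}, \tau^{k}).
  \]
\end{proposition}

\subsection{$G$ of type 2, 3 or 4}

Let $t \ne 1$. By Theorem~\ref{thm:fixed}, conjugation by $\inv$
arranges the conjugacy classes of regular subgroups of $\Hol(G_{t})$ in
pairs, and exactly one class $\cK$ in each pair consists of groups $N$
for which $N^{-}$ has a fixed point. By~\eqref{eq:stabiliser}, these
classes $\cK$ are the ones that have a member inside $H_{t}$.

Take such a member $N = N(u, v, \tau)$, and let $F \subseteq B$ be the
set of fixed points of $N^{-}$. For the
generators~\eqref{eq:generators}, formula~\eqref{eq:pm} reads
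\[
  \beta^{-} = \mu_{u}, \qquad \alpha^{-} = \mu_{\tau t^{-1}}.
\]
\begin{itemize}
\item If $\tau \ne t$, then $\tau t^{-1} - 1$ is a unit, and
  $F = \{0\}$.
\item If $\tau = t$, then $u = 1$, so that $N^{-} = 1$ and $F = B$.
  By~\eqref{eq:product}, $N$ commutes with the elements with parameters
  $(1, 0, z, 1, 0)$, and these act on $F$ as the translations.
\end{itemize}
In both cases the normaliser of $N$ in $\Hol(G_{t})$ is transitive on
$F$.

Suppose that $h^{-1} N h \le H_{t}$, with $h \in \Hol(G_{t})$. Then
$h^{-}(0) \in F$, so $h = h_{1} h_{2}$, where $h_{1}$ normalises $N$
and $h_{2} \in H_{t}$. Hence the members of $\cK$ that lie in $H_{t}$
form a single conjugacy class of $H_{t}$, which corresponds to an orbit
$\cO$ on $X_{t}$. By transitivity, every point of $B$ is fixed by
$M^{-}$ for exactly $\Size{\cO}$ members $M$ of $\cK$. Counting in two
ways the pairs formed by a member of $\cK$ and one of its fixed points,
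we get $\Size{\cK}\,\Size{F} = m \Size{\cO}$.

This gives the following.

\begin{proposition}
  \label{prop:nonabelian}
  Let $t \ne 1$. Each orbit $\cO$ of $B^{\times} \times V_{t}$ on
  $X_{t}$ yields two conjugacy classes of regular subgroups of
  $\Hol(G_{t})$, and every class arises exactly once. If
  $(u, v, \tau) \in \cO$, then the members of the two classes are
  isomorphic to $G_{\tau}$. Each of the two has length $\Size{\cO}$ if
  $\tau = t$, and length $m \Size{\cO}$ otherwise.
\end{proposition}

\subsection{The tables}

The statements about non-isomorphic Sylow $p$-subgroups follow from
Theorems~\ref{thm:sylow} and~\ref{thm:dictionary}. For the others, let
$G = G_{t}$. We have to list the orbits of the triples in $X_{t}$ with
$G_{\tau} \cong \Gamma$. The number of such $\tau$ is $1$, $p-1$,
$p(p-1)$ or $q-1$, for $\Gamma$ of type 1, 2, 3 or 4.

If $p < q$, then $u = 1$. There are $p$ values of $v$ for $G$ of type 1
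or 2, and one for $G$ of type 3. The pair $(v, \tau)$ has order $1$,
$p$ or $p^{2}$, and the length of its orbit is the size of the image of
$V_{t}$ modulo that order.

If $p > q$, then $v = 1$. For $\tau = 1$, the $p$ values of $u$ form
two orbits, of lengths $1$ and $p-1$. For $\tau \ne 1$ we have $u = 1$,
and $V_{t}$ acts freely on the $q-1$ values of $\tau$.

Taking $V_{t}$ from Table~\ref{table:groups}, we obtain
Table~\ref{table:orbits}.

\begin{table}[ht]
  \caption{The orbits on $X_{t}$; an entry $(c, l)$ stands for $c$
    orbits of length $l$}
  \label{table:orbits}
  \centering
  $\begin{array}{c|ccc}
    \Gamma \backslash G & 1 & 2 & 3 \\ \hline
    1 & (1, 1),\ (1, p-1) & (p, 1)      & (1, 1) \\
    2 & (p, p-1)          & (p(p-1), 1) & (p-1, 1) \\
    3 & (p, p(p-1))       & (p(p-1), p) & (p(p-1), 1)
  \end{array}$

  \bigskip

  $\begin{array}{c|cc}
    \Gamma \backslash G & 1 & 4 \\ \hline
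    1 & (1, 1),\ (1, p-1) & (1, 1),\ (1, p-1) \\
    4 & (1, q-1)          & (q-1, 1)
  \end{array}$
\end{table}

For $G$ of type 1, Proposition~\ref{prop:cyclic} shows that the number
of classes is the number of orbits, and that $e'(\Gamma, G)$ is the
number of triples.

For the other types, Proposition~\ref{prop:nonabelian} shows that the
number of classes is twice the number of orbits. It also shows that
$e'(\Gamma, G)$ is $2m$ times the number of triples when
$\Gamma \not\cong G$. When $\Gamma \cong G$, each triple with
$\tau = t$ contributes $2$ in place of $2m$. There are $p$ such triples
for type 2, and one for each of types 3 and 4, so that $e'(G, G)$ is
respectively
\[
  2\bigl(p + q\,p(p-2)\bigr), \qquad
  2\bigl(1 + q(p^{2}-p-1)\bigr), \qquad
  2\bigl(1 + p^{2}(q-2)\bigr).
\]
These are the values stated in Theorem~\ref{thm:braces}. Multiplying
$e'(\Gamma, G)$ by $\Size{\Aut(\Gamma)} / \Size{\Aut(G)}$, as given in
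Table~\ref{table:groups}, we obtain Theorem~\ref{thm:HG}. \qed

\begin{thebibliography}{99}

\bibitem{AB1}
E.~Acri and M.~Bonatto, \emph{Skew braces of size $p^{2}q$ I: abelian
type}, arXiv:2004.04291.

\bibitem{AB2}
E.~Acri and M.~Bonatto, \emph{Skew braces of size $p^{2}q$ II:
non-abelian type}, arXiv:2004.04232.

\bibitem{AP}
N.~Arvind and S.~Panja, \emph{Hopf Galois structures, skew braces for
groups of size $p^{n}q$: the cyclic Sylow subgroup case},
arXiv:2309.06848.

\bibitem{Byo96}
N.~P. Byott, \emph{Uniqueness of Hopf Galois structure for separable
field extensions}, Comm. Algebra \textbf{24} (1996), 3217--3228.

\bibitem{BC}
N.~P. Byott and L.~N. Childs, \emph{Fixed-point free pairs of
homomorphisms and nonabelian Hopf-Galois structures}, New York J. Math.
\textbf{18} (2012), 707--731.

\bibitem{CCD}
E.~Campedel, A.~Caranti, and I.~Del Corso, \emph{Hopf-Galois structures
on extensions of degree $p^{2}q$ and skew braces of order $p^{2}q$: the
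cyclic Sylow $p$-subgroup case}, J. Algebra \textbf{556} (2020),
1165--1210; arXiv:1912.00901.

\bibitem{Cre}
T.~Crespo, \emph{Skew braces of size $p^{2}q^{2}$. The cyclic Sylow
$q$-subgroup case}, arXiv:2609.24655.

\bibitem{CGRV}
T.~Crespo, D.~Gil-Mu\~noz, A.~Rio, and M.~Vela, \emph{Determining skew
left braces of size $np$}, arXiv:2302.13098.

\bibitem{Dar1}
A.~Darlington, \emph{Hopf-Galois structures on separable field
extensions of degree $pq$}, arXiv:2303.11229.

\bibitem{Dar2}
A.~Darlington, \emph{Hopf-Galois structures on parallel extensions},
arXiv:2405.10172.

\bibitem{GP}
C.~Greither and B.~Pareigis, \emph{Hopf Galois theory for separable
field extensions}, J. Algebra \textbf{106} (1987), 239--258.

\bibitem{GV}
L.~Guarnieri and L.~Vendramin, \emph{Skew braces and the Yang-Baxter
equation}, Math. Comp. \textbf{86} (2017), 2519--2534.

\bibitem{KT}
A.~Koch and P.~J. Truman, \emph{Opposite skew left braces and
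applications}, J. Algebra \textbf{546} (2020), 218--235.

\bibitem{Ko98}
T.~Kohl, \emph{Classification of the Hopf Galois structures on prime
power radical extensions}, J. Algebra \textbf{207} (1998), 525--546.

\bibitem{Ko13}
T.~Kohl, \emph{Regular permutation groups of order $mp$ and Hopf Galois
structures}, Algebra Number Theory \textbf{7} (2013), 2203--2240.

\bibitem{Tru}
P.~J. Truman, \emph{Analogues of Sylow's first theorem, Cauchy's
theorem, and Hall's theorem for skew braces}, arXiv:2606.18414.

\end{thebibliography}

\end{document}
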